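# Intermittency of the nonlinear Lévy-driven stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic heat equation on $\mathbb R^d$, $d\ge2$, is considered with a Lipschitz coefficient of at least linear growth and a centered Lévy white noise with jumps of either sign. Its solution is shown to be intermittent of every order $q>1$ at every noise intensity $\beta>0$. For $d\ge3$ and asymptotically linear coefficients, the logarithm of the moment Lyapunov exponents is determined as $\beta\to0$, including the exact constant. This constant is new already for the linear equation with Poisson noise. The upper and the lower bound are both derived from rare clusters of jumps, which are counted by an explicit generating function.

## 1. Introduction

Multiplicative noise can make the solution of a parabolic equation concentrate on high and sparse peaks. This effect is called intermittency and is measured by the exponential growth rates of the moments. For Gaussian noise it has been studied extensively, first for linear equations [6, 7] and then for nonlinear ones [10].

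Noise with jumps behaves differently. In particular, function-valued solutions driven by space-time white noise exist in every dimension [15]. We study

$$\partial_tu=\tfrac12\Delta u+\beta\,\sigma(u)\,\dot L,\qquad u(0,\cdot)=u_0, \tag{1.1}$$

on $\mathbb R^d$, $d\geq2$, where $\dot L$ is a centered pure jump Lévy white noise with Lévy measure $\lambda$, $\sigma$ is Lipschitz, and $\beta>0$. The relevant moments are those of order $q$ below

$$p=1+2/d.$$

Chong and Kevei [8] proved that the $q$-th moment grows exponentially if $q$ is close to $p$ or if $\beta$ is large. This left open whether it does so for all $q>1$ and all $\beta>0$. Berger, Chong, and Lacoin [2] answered the question for $\sigma(u)=u$ and positive jumps, where the solution is the partition function of a directed polymer [4]. For light-tailed noise they also showed that the growth rate is $\exp(-\beta^{-p+o(1)})$. Their lower bound uses the positivity and the multilinear form of the partition function.

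To our knowledge, the question has remained open for general $\sigma$ and $\lambda$, and the constant in front of $\beta^{-p}$ has not been found for any equation (1.1) with $d\ge3$. For the lattice polymer in two space dimensions, the corresponding constant for the free energy was found in [3], and the result was recently refined in [5].

We solve both problems. First, Theorem 3.3 gives exponential growth for all $q>1$, $\beta>0$, and $d\ge2$ whenever $\inf_{v\neq0}|\sigma(v)/v|>0$. Second, let $d\ge3$, $\int|z|^p\lambda(dz)<\infty$, and $|\sigma(v)/v|\to\ell$ as $|v|\to\infty$. Then Corollary 4.5 shows that the growth rate $\gamma_\beta(q)$ satisfies

$$\lim_{\beta\to0}\beta^{p}\log\gamma_\beta(q)=-\frac{\pi^2p^{d/2}}{\ell^p\int|z|^p\,\lambda(dz)}\qquad\text{for all }q\in(1,p).$$

A related mechanism appears in the sharp regularity result of Lang, Papini, and Schwarz [1, Proposition 2.5, Example 2.6] for additive Lévy noise on the sphere. There, moments are bounded from above by a Hilbert space inequality for Poisson integrals and Hölder interpolation. They are bounded from below by one rare jump that comes too late to be smoothed. Here, a similar role is played by a cluster of jumps, each of which amplifies what its predecessors left unsmoothed. Interpolation removes all other configurations, and a duality argument detects the clusters without using positivity.

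Two further ideas come from earlier work. Partitions of multiple integrals and groups of nearby jumps are used for the linear equation in [2]. The equation that counts our clusters and its exponential solutions are due to Derrida and Retaux [9], see also [11].

Section 2 introduces the noise, the solution, and the clusters. The lower bound is proven in Section 3 and the upper bound in Section 4. Section 5 evaluates the result in examples.

## 2. Setting

Let $\rho(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}\mathbf 1_{t>0}$. For $r\ge1$,

$$\int_{\mathbb R^d}\rho(t,x)^r\,dx=c_r\,t^{-(r-1)d/2},\qquad c_r=r^{-d/2}(2\pi)^{-(r-1)d/2}. \tag{2.1}$$

For $r=p$ the right-hand side is $c_p/t$ with $c_p=(2\pi p^{d/2})^{-1}$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $[k]=\{1,\dots,k\}$. The constant $C$ may vary between occurrences but never depends on $\beta$.

### 2.1. The driving Lévy noise

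Let $N$ be a Poisson random measure on $(0,\infty)\times\mathbb R^d\times(\mathbb R\setminus\{0\})$ with intensity $\nu=dt\,dx\,\lambda(dz)$ and completed natural filtration $(\mathcal F_t)$. We set $\widetilde N=N-\nu$ and $m_r=\int|z|^r\lambda(dz)$. The noise in (1.1) is $L(dt,dx)=\int z\,\widetilde N(dt,dx,dz)$.

The first assumption is in force throughout.

**Assumption 2.1.** We have $d\ge2$ and $0<m_{q_0}<\infty$ for some $q_0\in(1,p)$. The function $\sigma$ is Lipschitz with $\ell_0=\inf_{v\ne0}|\sigma(v)/v|>0$. The initial condition is deterministic, measurable, and bounded, and $\inf u_0>0$.

The second one is needed only for the upper bound.

**Assumption 2.2.** We have $d\ge3$ and $m_p<\infty$.

We use two standard tools. The first consists of the Bichteler–Jacod inequalities, see [13]. There is a constant $C_0\geq1$ such that for all $r\in[1,2]$ and all predictable $H$ with values in a separable Hilbert space,

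$$\mathbb E\Big\|\int H\,d\widetilde N\Big\|^r\le C_0\min\Big\{\mathbb E\int\|H\|^r d\nu,\ \mathbb E\Big(\int\|H\|^2d\nu\Big)^{r/2}\Big\}. \tag{2.2}$$

The second is the Mecke formula [12, Theorem 4.4]. If $F\ge0$ vanishes whenever two of the points $\xi_1,\dots,\xi_k$ coincide, then

$$\mathbb E\int F(\xi,N)\,N^k(d\xi)=\int\mathbb E\,F(\xi,N+\delta_{\xi_1}+\dots+\delta_{\xi_k})\,\nu^k(d\xi). \tag{2.3}$$

A *chain* is a tuple $\xi=(\xi_1,\dots,\xi_k)$ of points $\xi_i=(t_i,x_i,z_i)$ with $t_1<\dots<t_k$. For $J\subset[k]$, we denote the subchain by $\xi_J$ and integration in its variables by $d\nu^J$.

Let $H$ be a random kernel on chains that is predictable in $\xi_1$, so that $H(\xi)$ depends only on the noise before time $t_1$. Given predictable *multipliers* $\chi_i$ with $|\chi_i|\le1$, we set

$$I_k(H)=\int\!\cdots\!\int H(\xi)\,\chi_1(\xi_1)\widetilde N(d\xi_1)\cdots\chi_k(\xi_k)\widetilde N(d\xi_k),$$

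where $\xi_1$ is integrated first. By (2.2),

$$\mathbb E|I_k(H)|^r\le C_0^k\int\mathbb E|H|^r\,d\nu^k. \tag{2.4}$$

If $\int \mathbb E|H|\,d\nu^k<\infty$, then $I_k(H)$ is a pathwise integral with respect to $(N-\nu)^k$.

### 2.2. The solution and its Lyapunov exponents

A mild solution of (1.1) is a predictable field with

$$u(t,x)=\int\rho(t,x-x')u_0(x')\,dx'+\beta\int\rho(t-s,x-x')\,\sigma(u(s,x'))\,z\,\widetilde N(ds,dx',dz). \tag{2.5}$$

If $r\in(1,p)$ and $m_r<\infty$, there is a unique mild solution with $\sup_{t\le T,x}\|u(t,x)\|_r<\infty$ for all $T$, see [15] and [8]. We take $r=q_0$. By uniqueness, the same solution has this bound for every $r\in[q_0,p)$ with $m_r<\infty$. We define

$$\underline\gamma_\beta(q)=\liminf_{t\to\infty}\frac1t\log\inf_x\mathbb E|u(t,x)|^q,\qquad\overline\gamma_\beta(q)=\limsup_{t\to\infty}\frac1t\log\sup_x\mathbb E|u(t,x)|^q.$$

The mean of $u$ stays between $\inf u_0$ and $\sup u_0$, and $u$ is called *intermittent of order* $q$ if $\underline\gamma_\beta(q)>0$.

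Let $\ell_-$ and $\ell_+$ be the lower and upper limit of $|\sigma(v)/v|$ as $|v|\to\infty$. Replacing $(\beta,\sigma)$ by $(\ell\beta,\sigma/\ell)$ with $\ell>0$ does not change the equation. We use this to normalize $\ell_\pm$.

### 2.3. Clusters of jumps

The *weight* of a chain is

$$W(\xi)=\prod_{i=1}^k\beta|z_i|\ \prod_{i=1}^{k-1}\rho(t_{i+1}-t_i,x_{i+1}-x_i).$$

For $\varepsilon\in(0,1]$, we call $\xi$ an *$\varepsilon$-cluster* if $W(\xi_J)\le\varepsilon W(\xi)$ for all nonempty $J\subsetneq[k]$. A set $\mathcal C$ of chains of length $k$ is *$\delta$-thin* if $\int\mathbf 1_{\mathcal C}\,d\nu^{J^c}\le\delta$ for all nonempty $J\subsetneq[k]$ and all fixed $\xi_J$.

Set $\Theta_r(T)=\beta^rm_r\int_0^T\!\int\rho^r\,dx\,dt$. For $R,\eta>0$, (2.1) gives

$$\Theta_r(T)=c_rm_r\beta^pR\,\frac{e^\eta}{\eta}\qquad\text{if }r=p-\frac{2\eta}{dR}>1\text{ and }T=\beta^{2/d}e^R. \tag{2.6}$$

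The next lemma says that a part of a cluster is rarely completed.

**Lemma 2.3.** *Let $r\in(1,p)$. The set of $\varepsilon$-clusters of length $k$ with $t_k-t_1\le T$ is $\delta$-thin with $\delta=\varepsilon(1+2\Theta_r(T))^k$.*

*Proof.* On this set, $1\le\varepsilon\, W(\xi)^r/W(\xi_J)^r$. It therefore suffices to show that integrating one point out of $W^r$, over chains of duration at most $T$, gives at most $2\Theta_r(T)$ times the $r$-th power of the weight of the remaining chain.

For an end point this follows from the definition of $\Theta_r$. For an inner point, let $(\tau,x)$ be the increment between its neighbors. Then

$$\frac{\rho(s,x')\rho(\tau-s,x-x')}{\rho(\tau,x)}=\rho\Big(\frac{s(\tau-s)}\tau,\,x'-\frac s\tau x\Big).$$

With $a=(r-1)d/2<1$, the integral of the $r$-th power over $x'$ is

$$c_r\big(s^{-1}+(\tau-s)^{-1}\big)^a\le c_r\big(s^{-a}+(\tau-s)^{-a}\big).$$

Integration over $s$ and the jump size finishes the proof. ∎

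To count clusters, we use the coordinates

$$t_{i+1}-t_i=\beta^{2/d}e^{-y_i},\qquad x_{i+1}-x_i=\sqrt{t_{i+1}-t_i}\;\zeta_i,$$

and refer to the $y_i$ as *gaps*. For $J=\{j_1<\dots<j_n\}\neq\emptyset$, let

$$G_J(y)=\sum_{l=1}^{n-1}\ \min_{j_l\le i<j_{l+1}}y_i,\qquad G(y)=G_{[k]}(y)=\sum_{i=1}^{k-1}y_i.$$

A sum of time increments lies between the largest one and $k$ times the largest one. Moreover, $|x_j-x_i|^2/(t_j-t_i)\le\sum_{i\le l<j}|\zeta_l|^2$ by the Cauchy–Schwarz inequality. Hence, with $C$ depending only on $d$,

$$\Big|\log\frac{W(\xi_J)}\beta-\frac d2G_J(y)\Big|\le Ck\Big(1+\log k+\max_i\big|\log|z_i|\big|+\max_i|\zeta_i|^2\Big). \tag{2.7}$$

Clusters are thus described to leading order by the cone

$$\mathcal K_k=\{y\in\mathbb R^{k-1}:G_J(y)\le G(y)\text{ for all nonempty }J\subset[k]\}.$$

Taking for $J$ a single point shows that $G\ge0$ on $\mathcal K_k$. We set $V_1=U_1=1$ and, for $k\geq2$,

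$$V_k=\operatorname{Leb}\{y\in\mathcal K_k:G(y)\le1\},\qquad U_k=\int_{\mathcal K_k\cap[-1,\infty)^{k-1}}e^{-\eta(G(y)-1)^+}dy.$$

**Proposition 2.4.** *Every $y\in\mathcal K_k$ satisfies $\min_iy_i\ge-G(y)$. For $\vartheta\in(0,\pi/2)$, let $\mu(\tau)=\vartheta\tan(\pi/4+\vartheta\tau/2)$. Then, for $\eta>\mu(1)$,*

$$\sum_{k\ge1}\vartheta^kV_k=\mu(1),\qquad\sum_{k\ge1}\vartheta^kU_k=\mu(1)+\frac{\mu'(1)}{\eta-\mu(1)}.$$

*In particular, $(\pi/2)^kV_k$ converges to a positive limit.*

*Proof.* Split $y$ at a minimal entry $y_i$ into a left part $y'$ and a right part $y''$. With $G^*=\max_JG_J$, we have

$$G^*(y)=\max\{G^*(y'),\,G^*(y''),\,G^*(y')+G^*(y'')+y_i\}.$$

So $y\in\mathcal K_k$ if and only if both parts belong to their cones and $G(y'),G(y'')\ge-y_i$. In that case $G(y)\geq-y_i$, which is the first claim.

For $k\ge2$ and $0\le\tau\le g$, let $\phi_k(\tau,g)$ be the density at $g$ of the image under $G$ of Lebesgue measure on $\mathcal K_k\cap[-\tau,\infty)^{k-1}$. All nonnegative vectors belong to $\mathcal K_k$. If the minimal entry is $-s<0$, both parts have at least two points. Therefore,

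$$\phi_k(\tau,g)=\frac{g^{k-2}}{(k-2)!}+\sum_{\substack{i+j=k\\ i,j\ge2}}\int_0^\tau\!\!\int_s^g\phi_i(s,g')\,\phi_j(s,g+s-g')\,dg'\,ds. \tag{2.8}$$

The same splitting shows that the density on the whole cone is $\phi_k(g,g)$.

Set $\Phi(\tau,g)=\mu'(\tau)e^{\mu(\tau)(g-\tau)}$. Since $\mu(0)=\vartheta$, $\mu'(0)=\vartheta^2$, and $\mu''=\mu\mu'$, we obtain $\Phi(0,g)=\vartheta^2e^{\vartheta g}$ and

$$\partial_\tau\Phi(\tau,g)=\mu'(\tau)^2(g-\tau)e^{\mu(\tau)(g-\tau)}=\int_\tau^g\Phi(\tau,g')\Phi(\tau,g+\tau-g')\,dg'.$$

For $\tau\le1$, the function $\Phi$ is analytic in $|\vartheta|<\pi/2$ and of order $\vartheta^2$ at zero. Its Taylor coefficients satisfy (2.8), which determines them. Hence $\Phi=\sum_{k\ge2}\vartheta^k\phi_k$.

The first series in the claim equals $\vartheta+\int_0^1\Phi(g,g)\,dg=\mu(1)$. The second exceeds it by $\int_1^\infty\Phi(1,g)e^{-\eta(g-1)}dg$. Finally, the only singularity of $\vartheta\mapsto\mu(1)$ in $|\vartheta|<3\pi/2$ is a simple pole at $\pi/2$, which gives the last claim. ∎

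## 3. Intermittency of all orders

In this section we fix $\vartheta>\pi/2$ and $K>1$, and set

$$\kappa=c_p\beta^p\int_{1/K\le|z|\le K}|z|^p\,\lambda(dz).$$

We consider large $R$ with

$$\vartheta\le\kappa R\le R^2, \tag{3.1}$$

and put $k=\lceil\log^2R\rceil$, $\varepsilon=e^{-\sqrt R/2}$, and $\delta=e^{-\sqrt R/3}$. How large $R$ has to be will never depend on $\beta$.

We first find a scale $h$ at which a parabolic box contains one heavy cluster on average.

**Lemma 3.1.** *For large $R$ satisfying (3.1), there are $h>0$ and a set $\mathcal S$ of chains of length $k$, invariant under space-time translations and with $1/K\le|z_i|\le K$, such that:*

1. *$\mathcal S$ is $\delta$-thin and consists of $\varepsilon$-clusters.*
2. *Each $\xi\in\mathcal S$ has duration at most $h$, spatial diameter at most $\sqrt h$, and weight $W(\xi)\ge Rh^{d/2}$.*
3. *The chains in $\mathcal S$ with $(t_1,x_1)$ in a given set of volume $h^{1+d/2}$ have $\nu^k$-measure one.*
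4. *$3h\le\beta^{2/d}\exp(R+R^{2/3})$.*

*Proof.* Let $\mathcal S_0$ be the set of chains with $1/K\le|z_i|\le K$, $|\zeta_i|^2\le R^{1/4}$, and $y_i=\hat y_i+\sqrt R$ for all $i$, where $\hat y\in\mathcal K_k$ and $G(\hat y)\le R$. On $\mathcal S_0$, the error in (2.7) is $O(R^{1/3})$, and $G(y)-G_J(y)\ge\sqrt R$ for $J\neq[k]$. Hence $\mathcal S_0$ consists of $\varepsilon$-clusters.

Let $\nu'$ be the measure obtained from $\nu^k$ by omitting $dt_1\,dx_1$. By (2.1), under $W^pd\nu'$ the gaps are distributed according to Lebesgue measure and the $\zeta_i$ are independent Gaussians with covariance $p^{-1}\mathrm{Id}$. Thus

$$\int_{\mathcal S_0}W^p\,d\nu'=(1+o(1))\,c_p^{-1}\kappa^kR^{k-1}V_k.$$

On $\mathcal S_0$, the values of $\log W$ lie in an interval of length $O(R)$. By Proposition 2.4 and (3.1), there is therefore $W_0>0$ such that $\mathcal S=\mathcal S_0\cap\{W_0\le W<eW_0\}$ and $P=\nu'(\mathcal S)W_0^p$ satisfy

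$$R^p\le C^{-1}R^{-2}(2\vartheta/\pi)^k\le P\le R^{2k}.$$

Define $h$ by $h^{1+d/2}\nu'(\mathcal S)=1$. This gives (3), and $W_0=P^{1/p}h^{d/2}\ge Rh^{d/2}$.

Since $\log P=O(\log^3R)$, (2.7) yields $h=\beta^{2/d}\exp(G(y)+O(R^{1/3}))$ on $\mathcal S$. With $G(y)\le R+k\sqrt R$ we obtain (4). By Proposition 2.4, $y_i\ge-G(y)+k\sqrt R$. So $t_{i+1}-t_i\le e^{-\sqrt R}h$, and (2) follows.

Finally, we apply Lemma 2.3 to the restriction of $\lambda$ to $\{1/K\le|z|\le K\}$. We take $r$ and $T\geq h$ from (2.6) with $\eta=1$ and $2R$ in place of $R$. Then $\Theta_r(T)\le C\kappa R\le CR^2$, and $\varepsilon(1+2CR^2)^k\le\delta$. ∎

The test variables for the duality argument are iterated integrals over such clusters. Their moments stay bounded although $k\to\infty$.

**Lemma 3.2.** *Let $n\ge2$ be an integer. Let $\mathcal C$ be a $\delta$-thin set of chains of length $k$ with $t_1>s$ and $\nu^k(\mathcal C)=1$. For large $R$ and all multipliers, $Y=I_k(\mathbf 1_{\mathcal C})$ satisfies*

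$$\mathbb E[Y^2\mid\mathcal F_s]\le1,\qquad\mathbb E[|Y|^n\mid\mathcal F_s]\le A_n^n,$$

*where $A_n$ depends only on $n$.*

*Proof.* All expectations below are conditional on $\mathcal F_s$. The first bound follows from the Itô isometry.

For $S\subset[k]$, let $X_S=\int\mathbf 1_{\mathcal C}\,dN^Sd\nu^{S^c}$. By (2.3), $\mathbb EX_S^n$ is a sum of at most $(nk)^{nk}$ integrals with respect to powers of $\nu$. Each integrand is a product of $n$ copies of $\mathbf 1_{\mathcal C}$ in which some variables of different copies are identified.

There are at most $n^n$ nonzero terms in which any two copies share all or none of their variables, and each equals one. In any other term, we order the copies so that the first two share some but not all variables. Starting with the last copy, we integrate out the variables that do not occur in earlier copies. Each copy gives a factor of at most one, and the second gives at most $\delta$. Hence

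$$\mathbb EX_S^n\le n^n+(nk)^{nk}\delta\le n^n+1. \tag{3.2}$$

Now write $Y=Z_0-\sum_{i=1}^kZ_i$, where all terms have the same integrand as $Y$. In $Z_0$, every variable is integrated with respect to $N$. In $Z_i$, we use $N$ for $\xi_1,\dots,\xi_{i-1}$, $\nu$ for $\xi_i$, and $\widetilde N$ for the remaining variables. Then $|Z_0|\le X_{[k]}$ and $|Z_k|\le X_{[k-1]}$.

For $1\le i<k$, the Itô isometry gives

$$\mathbb EZ_i^2\le\int\mathbb E\Big(\int\mathbf 1_{\mathcal C}\,dN^{i-1}\,\nu(d\xi_i)\Big)^2d\nu^{k-i}\le(2k)^{2k}\delta,$$

because the two copies share $\xi_k$ but not $\xi_i$. Moreover, $|Z_i|\le\sum_SX_S$. The Cauchy–Schwarz inequality and (3.2) with exponent $2n-2$ yield

$$\mathbb E|Z_i|^n\le(2k)^k\delta^{1/2}(C2^k)^{n-1}\le k^{-n}$$

for large $R$. The claim follows from the triangle inequality. ∎

We can now prove the first main result.

**Theorem 3.3.** *Under Assumption 2.1, $\underline\gamma_\beta(q)>0$ for all $q>1$ and all $\beta>0$. Furthermore, with the convention $1/\infty=0$,*

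$$\liminf_{\beta\to0}\beta^p\log\underline\gamma_\beta(q)\ge-\frac{\pi^2p^{d/2}}{\ell_-^p\,m_p}.$$

*Proof.* Assume first that $\ell_->1$. We show that for all large $R$ satisfying (3.1),

$$\underline\gamma_\beta(q)\ge\beta^{-2/d}\exp(-R-R^{2/3}). \tag{3.3}$$

Take $h$ and $\mathcal S$ from Lemma 3.1. Fix $x\in\mathbb R^d$, $j\ge1$, and $t\in[3jh,3(j+1)h]$. For $l\in[j]$, let $\mathcal C_l$ be the set of chains in $\mathcal S$ with

$$(t_1,x_1)\in\big(3(l-1)h,(3l-2)h\big]\times\big(x+[0,\sqrt h]^d\big).$$

Then $\mathcal D=\mathcal C_1\times\dots\times\mathcal C_j$ is a set of chains of length $jk$ and has measure one. On $\mathcal D$ we put $(t_{jk+1},x_{jk+1})=(t,x)$ and

$$a_i=\beta|z_i|\,\rho(t_{i+1}-t_i,x_{i+1}-x_i).$$

The step that follows the last point of a cluster has duration in $[h,6h]$ and length at most $C\sqrt h$. Inside a cluster, we compare its weight with that of a final segment. By Lemma 3.1 we obtain, for $0\le l<j$,

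$$a_{lk+1}\cdots a_{lk+k}\ge w:=R/C,\qquad a_{lk+1}\cdots a_{lk+b}\ge\varepsilon^{-1}\quad(1\le b<k). \tag{3.4}$$

Next we choose multipliers that cancel the nonlinearity. Let $K_0$ be such that $|\sigma(v)|\ge|v|$ for $|v|>K_0$. Writing $u(\xi_i)=u(t_i,x_i)$, we set

$$\chi_1(\xi_1)=\operatorname{sgn}\big(z_1\sigma(u(\xi_1))\big),\qquad\chi_i(\xi_i)=\operatorname{sgn}(z_i)\frac{u(\xi_i)}{\sigma(u(\xi_i))}\mathbf 1_{|u(\xi_i)|>K_0}\quad(i\ge2).$$

The variable $Y=I_{jk}(\mathbf 1_{\mathcal D})$ is the product of the iterated integrals over $\mathcal C_1,\dots,\mathcal C_j$. Successive conditioning and Lemma 3.2 give $\|Y\|_n\le A_n^j$, where we fix an integer $n\ge\max\{2,q/(q-1)\}$.

Let $Y^{(i)}$ be the iterated integral of $\mathbf 1_{\mathcal D}$ in the first $i$ variables only, viewed as a function of the others. Write $i=lk+b$ with $0\le b<k$. Using the first bound of Lemma 3.2 for the $l$ complete clusters and $|\widetilde N|\le N+\nu$ for the remaining $b$ variables, we get

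$$\mathbb E|Y^{(i)}|\le2^b\int\mathbf 1_{\mathcal D}\,\nu(d\xi_1)\cdots\nu(d\xi_i). \tag{3.5}$$

Each $Y^{(i)}$ is bounded by a polynomial in the number of jumps in a set of finite $\nu$-measure, so it has all moments. Hence the covariance formula for Poisson integrals applies to $Y^{(i)}$ and the integral in (2.5), as one sees by truncating the integrand of the latter and using (2.2) with $r=q_0$. For $i\ge2$ it gives

$$\begin{aligned}\mathbb E[u(\xi_{i+1})Y^{(i)}]&=\int a_i\,\mathbb E\big[u(\xi_i)\mathbf 1_{|u(\xi_i)|>K_0}Y^{(i-1)}\big]\,\nu(d\xi_i)\\&\ge\int a_i\big(\mathbb E[u(\xi_i)Y^{(i-1)}]-K_0\,\mathbb E|Y^{(i-1)}|\big)\,\nu(d\xi_i).\end{aligned}$$

For $i=1$, the left-hand side equals $\int a_1\mathbf 1_{\mathcal D}\,\mathbb E|\sigma(u(\xi_1))|\,\nu(d\xi_1)$, and $\mathbb E|\sigma(u(\xi_1))|\ge b_0:=\ell_0\inf u_0$.

We iterate these relations. By (3.5), the error term containing $Y^{(i)}$ is at most $K_02^b\int_{\mathcal D}a_{i+1}\cdots a_{jk}\,d\nu^{jk}$. Inserting the missing factors $a_1\cdots a_i$ by means of (3.4), we arrive at

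$$\mathbb E[u(t,x)Y]\ge\Big(b_0-K_0\sum_{l\ge1}w^{-l}-K_02^k\varepsilon\sum_{l\ge0}w^{-l}\Big)\int_{\mathcal D}a_1\cdots a_{jk}\,d\nu^{jk}\ge\frac{b_0}2w^j$$

for large $R$. By Hölder's inequality,

$$\|u(t,x)\|_q\ge\frac{b_0}2\Big(\frac w{A_n}\Big)^j\ge\frac{b_0}2e^j$$

for large $R$, uniformly in $x$ and $j$. Thus $\underline\gamma_\beta(q)\ge1/(3h)$, and (3.3) follows from Lemma 3.1(4).

Choose $K$ so large that $\kappa>0$. For fixed $\beta$, (3.1) holds for all large $R$, so $\underline\gamma_\beta(q)>0$. For $\beta\to0$ we take $R=\vartheta/\kappa$, and afterwards let $\vartheta\downarrow\pi/2$ and $K\to\infty$. This gives

$$\liminf_{\beta\to0}\beta^p\log\underline\gamma_\beta(q)\ge-\frac{\pi}{2c_pm_p}=-\frac{\pi^2p^{d/2}}{m_p}.$$

For general $\sigma$, we apply these results to $(\ell\beta,\sigma/\ell)$ with $\ell<\ell_-$ and let $\ell\uparrow\ell_-$. ∎

The proof uses neither a comparison principle nor the sign of the solution. The coefficient and the signs of the jumps enter only through the multipliers, and Lemma 3.2 is uniform in them.

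## 4. Exact asymptotics for weak noise

From now on, Assumption 2.2 holds as well, so $p\le5/3$. The bound (2.4) loses a constant for every jump, which changes the limit we are looking for. We first show that one constant for every cluster suffices.

**Lemma 4.1.** *Let $r\in(1,p)$, $a=1/(r-1)$, and $j\geq1$. Let $H$ be supported on a $\delta$-thin set $\mathcal C$ of chains of length $j$, where $\delta(j+j^a)^j\le1$. Then, with $C_*=6eC_0$,*

$$\mathbb E|I_j(H)|^r\le C_*\int\mathbb E|H|^r\,d\nu^j.$$

*Proof.* We may assume that $j\ge2$ and that the right-hand side is finite. We apply (2.2) in the last variable and then fix $\xi_j$. The section $\mathcal C'$ of $\mathcal C$ at $\xi_j$ has finite measure. So the inner integral is a pathwise integral, bounded by $X=\int_{\mathcal C'}|H|\,d(N+\nu)^{j-1}$.

On $\mathcal C'$, define

$$\Lambda_1=(N+\nu/j)^{j-1},\qquad\Lambda_2=(N+j^a\nu)^{j-1},\qquad D(s)=1+\Lambda_2(\{t_1\ge s\}).$$

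By Hölder's inequality,

$$X^r\le\int|H|^rD(t_1)\,d\Lambda_1\ \Big(\int D(t_1)^{-a}\,d\Lambda_2\Big)^{r-1}.$$

Since $\Lambda_2(\{D(t_1)\le1+v\})\le v$ and $a\ge3/2$, the last integral is at most $\int_0^\infty(1+v)^{-a}dv\le2$.

We compute the expectation of the first integral with (2.3). The kernel $H(\xi)$ depends only on the noise before $t_1$. It is therefore unaffected by the added points and independent of $D(t_1)$. With the points added, the expectation of $D(t_1)$ is at most

$$1+\Big(\sum_{i<j}\delta_{\xi_i}+(1+j^a)\nu\Big)^{j-1}(\mathcal C')\le2+(j+j^a)^j\delta\le3.$$

Indeed, the added points form only one chain of length $j-1$, and thinness applies to every term containing $\nu$. Altogether,

$$\mathbb EX^r\le6(1+1/j)^{j-1}\int\mathbb E|H|^r\,d\nu^{j-1},$$

and integration over $\xi_j$ finishes the proof. ∎

Next we decompose a chain from which nothing can be removed with profit. Consider $k+1\ge3$ points with gaps $y\in\mathbb R^k$.

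A *pattern* $\alpha$ consists of a partition of $\{2,\dots,k\}$ into intervals $B_1<\dots<B_n$, called blocks, and a choice of one of the $n+1$ gaps that do not lie inside a block. The other $n$ of these gaps are matched with the blocks in increasing order.

Let $\mathcal Y_\alpha$ be the set of $y\in[-1,\infty)^k$ with the following property for every block $B$: its inner gaps $y_B$ belong to $\mathcal K_{|B|}$, and its matched gap is at least $-G(y_B)$.

**Lemma 4.2.** *Let $y\in[-1,\infty)^k$ have distinct entries. Suppose that $G_{[k+1]\setminus I}(y)\le G(y)$ for all intervals $I\subset\{2,\dots,k\}$. Then $y\in\mathcal Y_\alpha$ for some $\alpha$. Moreover, every pattern satisfies*

$$\int_{\mathcal Y_\alpha}e^{-\eta G(y)}\,dy\le\frac{e^\eta}\eta\prod_{i=1}^n\frac{U_{|B_i|}}\eta.$$

*Proof.* We cut at all gaps that are smaller than all earlier gaps or smaller than all later gaps, and we choose the smallest one. The cutting gaps decrease up to the chosen one and then increase. So each block is matched with the larger of its two outer gaps, and its inner gaps exceed both outer gaps.

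Deleting a whole block $B$ lowers $G$ by $G(y_B)$ plus the matched gap. This sum is therefore nonnegative.

For nonempty $J\subset B$, the difference $G(y_B)-G_J(y_B)$ is the sum of the losses caused by deleting the maximal intervals of $B\setminus J$. Each loss is the same as in the full chain, since for an interval at an end of $B$ the smallest adjacent gap is the outer one. Hence $y_B\in\mathcal K_{|B|}$.

In the integral, the chosen gap contributes $e^\eta/\eta$. Integrating the gap matched with $B$ against $e^{-\eta G(y_B)}$ leaves $\eta^{-1}e^{-\eta(G(y_B)-1)^+}$, whose integral over the inner gaps is $U_{|B|}/\eta$. ∎

Fix $\vartheta\in(0,\pi/2)$ and set

$$R=\frac{\vartheta}{c_pm_p\beta^p},\qquad T=\beta^{2/d}e^R,\qquad r=p-\frac{2\eta}{dR}.$$

For $t_0\ge0$ and a predictable field $\chi$ with $|\chi|\le1$, we define on $(t_0,t_0+T]\times\mathbb R^d$

$$\mathcal Tv(t,x)=\beta\int_{s>t_0}\rho(t-s,x-x')\,\chi(s,x')\,v(s,x')\,z\,\widetilde N(ds,dx',dz).$$

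Let $\|v\|$ be the supremum of $\|v(t,x)\|_r$ over this set.

**Proposition 4.3.** *There are $\eta>0$, $k\in\mathbb N$, and $\beta_0>0$ such that $\|\mathcal T^kv\|\le\frac12\|v\|$ for all $\beta\le\beta_0$, all $t_0$ and $\chi$, and all predictable $v$.*

*Proof.* We fix $\eta$ and $k\ge2$, to be chosen at the end, and let $\beta\to0$. All estimates are uniform in $t_0$, $\chi$, $(t,x)$, and $v$ with $\|v\|\le1$. By (2.6) and dominated convergence, $\Theta=\Theta_r(T)\to\vartheta e^\eta/\eta$.

Put $\xi_{k+1}=(t,x,1)$ and

$$f(\xi_1,\dots,\xi_k)=\beta^{-1}W(\xi_1,\dots,\xi_{k+1})\mathbf 1_{t_1>t_0}.$$

Then $\mathcal T^kv(t,x)=I_k(vf)$, where $v$ is evaluated at $(t_1,x_1)$ and the multipliers are $\chi\operatorname{sgn}z$.

In the coordinates of Section 2.3 we have $f^rd\nu^k\le\Theta^k\,d\mathbb Q$ for a probability measure $\mathbb Q$ under which all $y_i,\zeta_i,z_i$, $i\in[k]$, are independent. The variable $1+y_i/R$ is exponential with rate $\eta$, $\zeta_i$ is Gaussian with covariance $r^{-1}\mathrm{Id}$, and $z_i$ has law $|z|^r\lambda(dz)/m_r$.

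Let $\varepsilon=e^{-\sqrt R}$. We introduce two families of sets.

- For a nonempty interval $I\subset\{2,\dots,k\}$, let $\mathcal B_I$ be the set where $W(\xi_{[k+1]})\le\varepsilon W(\xi_{[k+1]\setminus I})$.
- For a pattern $\alpha$, let $\mathcal A_\alpha$ be the set where $y/R\in\mathcal Y_\alpha$ and every block is an $\varepsilon$-cluster.

The law of $y/R$ is absolutely continuous and does not depend on $\beta$. For the whole chain and for each block, the differences $G-G_J$ with proper $J$ are thus almost surely nonzero and scale linearly in $R$. The error in (2.7) is tight under $\mathbb Q$. By Lemma 4.2, the union of the sets $\mathcal B_I$ and $\mathcal A_\alpha$ therefore has probability tending to one.

By (2.4), the complement of this union contributes $o(1)$ to $\|I_k(vf)\|_r$. We shrink the sets to make them disjoint and estimate them separately.

*The sets $\mathcal B_I$.* Let $g=f\mathbf 1_{\mathcal B_I}$. We apply (2.2) successively to $\xi_k,\dots,\xi_1$. For the variables in $I$ we use the second bound, and from then on regard the remaining integral as taking values in $L^2$ of these variables. For all other variables we use the first bound. Each multiplier is bounded by one at its step. Since $1\notin I$, this gives

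$$\mathbb E|I_k(vg)|^r\le C_0^k\int\Big(\int g^2\,d\nu^I\Big)^{r/2}d\nu^{I^c}.$$

Let $f_I$ be the analogue of $f$ for the chain without the points in $I$. Then $g^2\le(\varepsilon f_I)^{2-r}f^r$. By Hölder's inequality, the last integral is at most

$$\Big(\varepsilon^r\int f_I^r\,d\nu^{I^c}\Big)^{1-r/2}\Big(\int f^r\,d\nu^k\Big)^{r/2}\le\varepsilon^{r(1-r/2)}(1+\Theta)^k.$$

This tends to zero because $r\to p<2$.

*The sets $\mathcal A_\alpha$.* By Lemma 2.3, the blocks belong to $\delta$-thin sets with $\delta\to0$. We apply Lemma 4.1 to $B_n,\dots,B_1$ and finally to the single point $\xi_1$. At each step, the kernel $H$ is the iterated integral over all earlier points. With Lemma 4.2, we obtain

$$\limsup_{\beta\to0}\|I_k(vf\mathbf 1_{\mathcal A_\alpha})\|_r\le\Big(C_*^{n+1}\,\frac{\vartheta e^\eta}\eta\prod_{i=1}^n\frac{\vartheta^{|B_i|}U_{|B_i|}}\eta\Big)^{1/p}.$$

Fix $\vartheta_1\in(\vartheta,\pi/2)$ and set $\varrho=\vartheta/\vartheta_1$. By Proposition 2.4, there is a constant $A$ with $\vartheta^jU_j\le A\varrho^j$ for all $j$ and all large $\eta$. There are at most $k\binom{k-1}{n}$ patterns with $n$ blocks. Summing over them yields

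$$\limsup_{\beta\to0}\ \sup_{\|v\|\le1}\|\mathcal T^kv\|\le k\Big(\frac{C_*\vartheta e^\eta}\eta\Big)^{1/p}\Big[\varrho^{1/p}\big(1+(C_*A/\eta)^{1/p}\big)\Big]^{k-1}.$$

We choose $\eta$ so large that the square bracket is smaller than one, and then $k$ so large that the right-hand side is smaller than $1/2$. ∎

Iterating this contraction over time intervals of length $T$ gives the second main result.

**Theorem 4.4.** *Under Assumptions 2.1 and 2.2, for all $q\in(1,p)$,*

$$\limsup_{\beta\to0}\beta^p\log\overline\gamma_\beta(q)\le-\frac{\pi^2p^{d/2}}{\ell_+^p\,m_p}.$$

*Proof.* Assume first that $\ell_+<1$. Then $\sigma(v)=\chi(v)v+\psi(v)$ with measurable $|\chi|\le1$ and bounded $\psi$. We define $\mathcal T$ with the field $\chi(u)$ and take $\beta\le\beta_0$ so small that $r\ge\max\{q,q_0\}$.

By (2.5) and the stochastic Fubini theorem [14], $u=v_0+\mathcal Tu$ on $(t_0,t_0+T]$, where

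$$v_0(t,x)=\int\rho(t-t_0,x-x')u(t_0,x')\,dx'+\beta\int_{s>t_0}\rho(t-s,x-x')\psi(u(s,x'))\,z\,d\widetilde N.$$

Since $\Theta$ is bounded, (2.2) gives $\|\mathcal Tv\|\le C\|v\|$ and $\|v_0\|\le\sup_x\|u(t_0,x)\|_r+C$. We have $\|u\|<\infty$ and $u=\sum_{i<k}\mathcal T^iv_0+\mathcal T^ku$. Proposition 4.3 therefore implies

$$\|u\|\le C\big(1+\sup_x\|u(t_0,x)\|_r\big).$$

Taking $t_0=0,T,2T,\dots$ and using $q\le r$, we obtain

$$\overline\gamma_\beta(q)\le\frac CT=C\beta^{-2/d}\exp\Big(-\frac\vartheta{c_pm_p\beta^p}\Big).$$

We let $\beta\to0$ and then $\vartheta\uparrow\pi/2$. For general $\sigma$, we apply the result to $(\ell\beta,\sigma/\ell)$ with $\ell>\ell_+$ and let $\ell\downarrow\ell_+$. ∎

Theorems 3.3 and 4.4 match when the coefficient has a slope at infinity.

**Corollary 4.5.** *Let Assumptions 2.1 and 2.2 hold, and let $|\sigma(v)/v|\to\ell$ as $|v|\to\infty$. Then, for all $q\in(1,1+2/d)$,*

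$$\lim_{\beta\to0}\beta^{1+2/d}\log\underline\gamma_\beta(q)=\lim_{\beta\to0}\beta^{1+2/d}\log\overline\gamma_\beta(q)=-\frac{\pi^2(1+2/d)^{d/2}}{\ell^{1+2/d}\int|z|^{1+2/d}\,\lambda(dz)}.$$

The limit depends on the noise through a single absolute moment and on $\sigma$ through its slope at infinity. It does not depend on $q$ or on the signs of the jumps. One factor $\pi$ comes from the heat kernel and the other from the pole in Proposition 2.4.

For $d=2$, Theorem 3.3 still gives intermittency of all orders. The interpolation on the sets $\mathcal B_I$ then gains nothing, since $p=2$, and we do not claim that the constant in Theorem 3.3 is optimal in that dimension.

## 5. Examples

Let $d=3$ and $\lambda=\delta_1$, so that $\dot L$ is compensated Poisson noise. For $\sigma(v)=v$ and $q\in(1,5/3)$, both Lyapunov exponents are

$$\exp\big(-(A_3+o(1))\,\beta^{-5/3}\big),\qquad A_3=\pi^2(5/3)^{3/2}\approx21.2.$$

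The same formula holds for $\sigma(v)=-v$, for $\sigma(v)=v+\frac12\sin v$, and for $\sigma(v)=\sqrt{1+v^2}$. It also holds for the symmetric noise $\lambda=\frac12(\delta_{-1}+\delta_1)$.

Noise of infinite activity is covered as well. Let $\lambda(dz)=|z|^{-1-a}e^{-|z|}dz$ with $0\le a<p$. This is variance gamma noise for $a=0$ and tempered stable noise otherwise. The conditions on $\lambda$ hold with $m_p=2\Gamma(p-a)$. For every $\sigma$ and $u_0$ as in Assumption 2.1, the solution is intermittent of all orders $q>1$ for all $\beta>0$ and $d\ge2$. For $d\ge3$, the limit in Corollary 4.5 is $-\pi^2p^{d/2}/(2\ell^p\,\Gamma(p-a))$.
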